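\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\Z{{\mathbb{Z}}}
\def\cH{{\mathcal{H}}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\wind{\operatorname{wind}}
\def\Int{\operatorname{Int}}

\begin{document}

\title{On approximability by embeddings of continuous cycles and graphs in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 57Q35; Secondary 54C25, 05C10}
\keywords{approximability by embeddings, weakly simple curve, difference quotient, deleted product, derivative of a simplicial map, link map}

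\begin{abstract}
The criteria of Minc and M.~Skopenkov for approximability by embeddings in the plane, and their later extensions to graphs, apply to piecewise linear maps. We prove a criterion valid for all continuous maps.

{\bf Theorem.} {\it A continuous map $\varphi:S^1\to\C$ is approximable by embeddings if and only if, for $\varphi$ or for its complex conjugate, the quotient $(\varphi w-\varphi z)/(w-z)$ has a continuous logarithm on the set $\{\varphi z\ne\varphi w\}$.}

On any plane graph or compact plane polyhedron, the existence of this logarithm characterizes the uniform limits of orientation-preserving homeomorphisms of the plane. We also disprove M.~Skopenkov's conjecture that a path is approximable by embeddings whenever every two disjoint subpaths can be moved apart.
\end{abstract}
\maketitle

\section{Introduction}

Identify the plane with $\C$. A continuous map $\varphi:K\to\C$ of a finite graph is {\it approximable by embeddings} if it is a uniform limit of injective continuous maps. The basic cases are paths, $K=I=[0,1]$, and cycles, $K=S^1=\{|z|=1\}$. We assume nothing about $\varphi$ beyond continuity. It may retrace itself infinitely often or fill an open set.

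\begin{example}\label{ex-winding} \cite{Si}
The cycle $\varphi z=z^d$ is approximable by embeddings exactly when $|d|\le1$.
\end{example}

For piecewise linear (PL) maps the problem is well understood. Minc \cite{Mi} solved it for paths by iterating a combinatorial operation called the derivative. M.~Skopenkov \cite[Theorem~1.3]{Sk} solved it for cycles: no iterated derivative may have a transversal self-intersection or be a winding of degree $|d|\ge2$. Fulek and Kyn\v cl \cite{FK} treated PL maps of arbitrary graphs to surfaces, in terms of the van Kampen obstruction and windings in iterated derivatives. Fulek \cite{Fu} gave an algorithm for the version in which the isotopy class of the embeddings is prescribed. Fast algorithms are given in \cite{CEX, AAET, AFT}.

These results do not pass to continuous maps by a limit argument. The derivative is not defined for such maps, and polygons inscribed in an approximable curve may have transversal self-intersections. Bene\v sov\'a, Campbell, Hencl and Kru\v z\'ik \cite[\S3]{BCHK} ask for an explicit description of the limits of injective curves in the Sobolev class. They show that the winding numbers of a cycle about the points of the plane do not provide one. Our main result says that the winding numbers of its {\it chords} do, for every continuous curve.

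For a compact set $X\subset\C$ and a continuous map $\varphi:X\to\C$ put
$$
U_\varphi=\{(z,w)\in X\times X:\varphi z\ne\varphi w\},\qquad
Q_\varphi(z,w)=\frac{\varphi w-\varphi z}{w-z}.
$$
We say that $\varphi$ has {\it property} (L) if $Q_\varphi=e^L$ for some continuous function $L:U_\varphi\to\C$.

\begin{theorem}\label{th-curves}
I) A continuous map $\varphi:I\to\C$ is approximable by embeddings if and only if the function $\varphi t-\varphi s$ has a continuous logarithm on $\{(s,t):s<t,\ \varphi s\ne\varphi t\}$.

S) A continuous map $\varphi:S^1\to\C$ is approximable by embeddings if and only if $\varphi$ or its complex conjugate has property (L).
\end{theorem}

So one condition replaces the whole sequence of derivatives, and it detects the windings as well. Indeed, let $\varphi z=z^d$ with $d\ne0$. For small $\delta>0$, the function $Q_\varphi$ on the loop $(z,e^{i\delta}z)$ is a constant multiple of $z^{d-1}$. It has a logarithm only for $d=1$, in agreement with Example~\ref{ex-winding}.

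Theorem~\ref{th-curves} is a special case of a criterion which also controls the isotopy class. Let $\cH$ be the group of orientation-preserving homeomorphisms of $\C$. We say that $\varphi:X\to\C$ has {\it property} (A) if it is a uniform limit of maps $h|_X$ with $h\in\cH$. A {\it plane graph} is a finite graph without loops, topologically embedded in $\C$. Multiple edges and isolated vertices are allowed.

\begin{theorem}\label{th-main}
Let $X\subset\C$ be a plane graph or a compact polyhedron. A continuous map $\varphi:X\to\C$ has property (A) if and only if it has property (L).
\end{theorem}

In \S2 we prove this for graphs and deduce Theorem~\ref{th-curves}. Polyhedra of dimension $2$ are treated in \S4.

\begin{corollary}\label{cor}
D) A continuous cycle $\varphi$ is approximable by embeddings if and only if there is a map $\{(z,w)\in S^1\times S^1:z\ne w\}\to S^1$, of degree $\pm1$ on the loop $(z,-z)$, whose restriction to $U_\varphi$ is homotopic to $(\varphi w-\varphi z)/|\varphi w-\varphi z|$.

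K) A continuous map $\varphi:K\to\C$ of an abstract finite graph is approximable by embeddings if and only if, for some embedding $f:K\to\C$, the function $(\varphi y-\varphi x)/(fy-fx)$ has a continuous logarithm on $\{(x,y):\varphi x\ne\varphi y\}$.
\end{corollary}

The deleted product criterion of Repov\v s and A.~Skopenkov \cite{RS} holds for PL paths \cite[Corollary~1.4]{Sk} and fails for the $3$-winding. Theorem~\ref{th-curves}.I extends it to continuous paths. Corollary~\ref{cor}.D, proved in \S3, shows that for cycles only a degree condition was missing.

Two paths are {\it approximable by link maps} if arbitrarily small perturbations make their images disjoint. The following example, constructed in \S3, disproves \cite[Conjecture~1.7]{Sk}, which is restated as a problem in \cite[\S1.4]{ASk}.

\begin{example}\label{ex-link}
There is a PL path $\varphi:I\to\C$ which is not approximable by embeddings, although its restrictions to any two disjoint arcs of $I$ are approximable by link maps.
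\end{example}

We end the introduction with the origins of the ideas used. As a necessary condition, (L) is not new. It is the deleted product property \cite{RS} with a prescribed homotopy class, and in cohomological form it is the constraint introduced by Pantz \cite{Pa} in contact mechanics. As we recall that paper, sufficiency for plane curves is obtained there under regularity assumptions and left open in general. The condition also resembles Hopf's secant proof of the Umlaufsatz and Grunsky's criterion of univalence.

The PL part of our proof follows the scheme of \cite{Mi, Sk}, with Fulek's derivative of maps of plane graphs and his measure of complexity \cite{Fu}. In particular, Lemma~\ref{lem-der}.A, Proposition~\ref{pr-normal}, the contraction in Proposition~\ref{pr-contr} and the count in Lemma~\ref{lem-stop} are adapted from \cite{Mi, Sk, Fu}. We include their proofs, and we do not use \cite{FK}. The main new steps are Lemma~\ref{lem-PL}, which passes from continuous to PL maps, and Lemma~\ref{lem-der}.L. The doubling of arcs in the former was suggested by the semi-derivative of \cite{Sk}.

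\section{Proofs}

For graphs, Theorem~\ref{th-main} is deduced from the three lemmas below. A map $\varphi:K\to G$ of plane graphs is {\it simplicial} if it sends vertices to vertices, and sends each edge either to a vertex or homeomorphically onto an edge. Edges of the first kind are {\it degenerate}, and $\varphi$ is {\it nondegenerate} if there are none. Put
$$
c(\varphi)=(\text{number of nondegenerate edges of }K)-(\text{number of edges of }\varphi K)\ge0 .
$$
Call a simplicial map {\it reduced} if it is nondegenerate and onto, and $K$ has no isolated vertices. For a reduced map with property (L) we define below a simplicial map $\varphi'$, the {\it derivative}.

\begin{lemma}\label{lem-PL}
Let $K$ be a plane graph with rectilinear edges. Every continuous map $K\to\C$ with property (L) is a uniform limit of PL maps with property (L).
\end{lemma}

\begin{lemma}\label{lem-der}
Let $\varphi$ be a reduced map with property (L).

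L) The map $\varphi'$ has property (L).

A) If $\varphi'$ has property (A), then so does $\varphi$.
\end{lemma}

\begin{lemma}\label{lem-stop}
Let $\varphi$ be a reduced map with property (L). Then either $c(\varphi')<c(\varphi)$ or $\varphi'$ has property (A).
\end{lemma}

We use the Schoenflies theorem and the following standard facts of plane topology.
\begin{itemize}
\item An element of $\cH$ makes any given plane graph polygonal. Elements of $\cH$ can be approximated by PL ones.
\item Finitely many disjoint compact contractible polyhedra in $\C$ can be shrunk to distinct points by a {\it collapse}, i.e.\ a limit of elements of $\cH$ which makes no other identifications.
\item Points in different faces of a plane graph are separated by a simple cycle of the graph.
\item An embedding of a plane graph extends to an element of $\cH$ if it preserves the cyclic order at each vertex, the unbounded face of each component, and the face of each component in which any other component lies (see e.g.\ \cite[\S2]{Fu}).
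\end{itemize}

All logarithms are understood to be continuous. If one of two homotopic maps to $\C\setminus0$ has a logarithm, then so does the other. We shall often apply the following consequence.

\smallskip
(E) {\it Let $Q:P\to\C\setminus0$ be continuous and $B\subset P$. A logarithm of $Q|_B$ extends to a logarithm of $Q$ if $B$ is a deformation retract of $P$, or if $P$ is contractible and $B$ is connected.}
\smallskip

For a loop $\lambda=(z(t),w(t))$ of pairs of distinct points, let $\wind\lambda$ be the winding number of $w(t)-z(t)$ about $0$. If $X$ is a graph or a polyhedron, then $U_\varphi$ is locally path connected. So (L) is equivalent to
\begin{equation}\label{eq-wind}
\wind(\varphi\lambda)=\wind\lambda\quad\text{for every loop $\lambda$ in }U_\varphi .
\end{equation}

\begin{proposition}\label{pr-easy}
For maps of plane graphs and compact plane polyhedra:

a) property (A) implies property (L);

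b) both properties pass to restrictions and compositions, and (A) passes to uniform limits;

c) if $\rho:\R\to\R$ is continuous and nondecreasing, then the map $\pi(x+iy)=\rho(x)+iy$ satisfies $\re Q_\pi>0$ on $U_\pi$, and hence has property (L).
\end{proposition}

\begin{proof}[Proof of \ref{pr-easy}]
a) Every loop of pairs of distinct points of $\C$ is homotopic to a multiple of $(0,e^{it})$. So each $h\in\cH$ preserves $\wind$. For a fixed loop $\lambda$ in $U_\varphi$ and $h$ close to $\varphi$ we have $\wind(\varphi\lambda)=\wind(h\lambda)$.

b) For a composition we have $Q_{\psi\varphi}(z,w)=Q_\psi(\varphi z,\varphi w)\,Q_\varphi(z,w)$ on $U_{\psi\varphi}$, which gives (L). For (A), first approximate $\psi$ by some $h\in\cH$, and then approximate $\varphi$, using the uniform continuity of $h$ on compact sets. The other assertions are clear.

c) The scalar product of the vectors $\pi w-\pi z$ and $w-z$ is at least $|\pi w-\pi z|^2$.
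\end{proof}

In particular, we may change coordinates in the source and in the target by elements of $\cH$.

\begin{proposition}[Reduction Proposition]\label{pr-contr}
Let $\varphi:K\to G$ be a simplicial map with property (L).

C) We can write $\varphi=\varphi_0p$, where $p:K\to K_0$ has property (A), the simplicial map $\varphi_0:K_0\to G$ is nondegenerate and has property (L), and $c(\varphi_0)=c(\varphi)$.

V) If $z$ is an isolated vertex of $K$ and $\varphi|_{K\setminus z}$ has property (A), then so does $\varphi$.
\end{proposition}

\begin{proof}[Proof of \ref{pr-contr}]
C) Let $C$ be a component of the preimage of a vertex $v$, and let $\hat C$ be the union of $C$ and its bounded faces. If $w\in K$ lies in such a face, then some cycle of $C$ winds around $w$, while the image of this cycle is the point $v$. So $\varphi w=v$ by \eqref{eq-wind}. Thus $\varphi$ is constant on $K\cap\hat C$.

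The sets $\hat C$ are contractible, and any two of them are nested or disjoint. Let $p$ be a collapse of the maximal ones. Put $K_0=pK$ and let $\varphi_0$ be the induced map. The edges of $K_0$ correspond to the nondegenerate edges of $K$, so only (L) needs proof.

Delete from $K$ all points lying in bounded faces of the graphs $C$. We get a compact set $K_1$ which $p$ maps onto $K_0$ with connected fibres. On $U=U_\varphi\cap(K_1\times K_1)$ the function $Q_{\varphi_0}\circ(p\times p)=Q_\varphi/Q_p$ has a logarithm. The closed surjection $p\times p:U\to U_{\varphi_0}$ has connected fibres. So this logarithm is constant on the fibres and descends to $U_{\varphi_0}$.

V) Let $F$ be the face of $K\setminus z$ containing $z$, and let $v=\varphi z$. Take $h\in\cH$ close to $\varphi$ on $K\setminus z$. It suffices to find $y\in F$ with $hy$ close to $v$, because an element of $\cH$ supported in $F$ takes $z$ to $y$.

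If $v\in\varphi(\partial F)$, take $y$ near a point of $\partial F\cap\varphi^{-1}v$. Otherwise take $y=h^{-1}v$. If $h$ is close enough to $\varphi$, then $y\notin\partial F$, and by \eqref{eq-wind} every cycle in $\partial F$ has the same winding number about $y$ as about $z$. Hence $y\in F$.
\end{proof}

\begin{proof}[Proof of \ref{th-main} for graphs]
Necessity of (L) is Proposition~\ref{pr-easy}.a. A PL map of a graph is simplicial for suitable subdivisions of the graph and its image. So by Lemma~\ref{lem-PL} it suffices to prove (A) for simplicial maps $\varphi$ with property (L).

We use induction on $c(\varphi)$. By Proposition~\ref{pr-contr} we may assume that $\varphi$ is reduced; the case of an empty domain is trivial. By Lemma~\ref{lem-der}.L the map $\varphi'$ has property (L). By Lemma~\ref{lem-stop} and the inductive hypothesis it has property (A). Now apply Lemma~\ref{lem-der}.A.
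\end{proof}

\begin{proof}[Proof of \ref{th-curves}]
Every embedding $I\to\C$ extends to an element of $\cH$. The set $U_\varphi$ consists of two symmetric halves, and $t-s>0$ on one of them. This gives I). For every embedding $S^1\to\C$, either it or its conjugate extends to an element of $\cH$. Passing to a subsequence of the approximating embeddings gives S).
\end{proof}

We turn to Lemma~\ref{lem-PL}. The idea is to clear a thin vertical strip. The arcs which enter the strip without crossing it are pressed onto its sides. Each arc which crosses it is doubled, one copy is pressed onto each side, and the copies are joined by a segment.

\begin{definition*}[Definition of $\psi$]
Let $K$ have rectilinear edges and let $\varphi=\xi+i\eta:K\to\C$ be continuous. Take $a<b$ such that $\xi^{-1}[a,b]$ contains no vertex. The components of $\xi^{-1}(a,b)$ are open intervals in edges. If $\xi$ takes equal values at the two ends of such an interval, call it an {\it excursion}. Otherwise call its closure a {\it passage}. By uniform continuity there are finitely many passages. Denote the ends of a passage $J$ by $l_J$ and $r_J$, so that $\xi l_J=a$ and $\xi r_J=b$.

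Remove the interiors of the passages from $K$. Each of the finitely many remaining components meets exactly one of the sets $\{\xi\le a\}$ and $\{\xi\ge b\}$. Let $K_-$ and $K_+$ be the unions of the components of the first and of the second kind. Then $\xi<b$ on $K_-$ and $\xi>a$ on $K_+$. Also $l_J\in K_-$ and $r_J\in K_+$.

Define PL maps $\alpha,\beta:K\to K$ and $\mu:K\to[0,1]$ as follows. On $K_\pm$ let $\alpha$ and $\beta$ be the identity. Put $\mu=0$ on $K_-$ and $\mu=1$ on $K_+$. Identify each passage affinely with $[0,3]$, so that $l_J=0$, and put
$$
\alpha t=\min(3t,3),\qquad \beta t=\max(3t-6,0),\qquad \mu t=\min(\max(t-1,0),1).
$$
Define a continuous map $\psi:K\to\C$ by
$$
\re\psi z=\begin{cases}\min(\xi\alpha z,a),&\mu z=0,\\ a+(b-a)\mu z,&0<\mu z<1,\\ \max(\xi\beta z,b),&\mu z=1,\end{cases}
\qquad
\im\psi z=(1-\mu z)\,\eta\alpha z+(\mu z)\,\eta\beta z .
$$
On the middle third $J^0$ of a passage $J$, the map $\psi$ goes linearly from $a+i\eta r_J$ to $b+i\eta l_J$.
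\end{definition*}

\begin{proposition}[Pulling Apart Proposition]\label{pr-pull}
If $\varphi$ has property (L), then so does $\psi$.
\end{proposition}

\begin{proof}[Proof of \ref{pr-pull}]
{\it Step 1: correcting the chords of $\varphi$.} The compact set $\{(x,y)\in K_-\times K_+:\xi x\ge\xi y\}$ is covered by the disjoint open rectangles $E_-\times E_+$, where $E_\pm\subset K_\pm$ are excursions. Choose a finite subcover. On the boundary of each rectangle we have $\re(\varphi y-\varphi x)>0$.

Put $\Phi(x,y)=\varphi y-\varphi x$ outside the chosen rectangles and their mirror images $E_+\times E_-$. Extend $\Phi$ continuously into each chosen rectangle so that $\re\Phi>0$ there. Extend it into the mirror images by $\Phi(y,x)=-\Phi(x,y)$. Then
$$
\re\Phi>0\quad\text{on }K_-\times K_+ .
$$
By (E), a logarithm of $Q_\varphi$ on the boundary of a rectangle extends to a logarithm of $\Phi(x,y)/(y-x)$ inside it. So $\Phi(x,y)/(y-x)$ has a logarithm on $\{\Phi\ne0\}$.

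\smallskip
{\it Step 2: comparing chords.} Let $V$ be the set of $(z,w)\in U_\psi$ for which at least one of $\mu z,\mu w$ equals $0$ or $1$. For $(z,w)\in V$ define two points of $K$ by
$$
z^*=(1-\mu w)\,\alpha z+(\mu w)\,\beta z,\qquad w^*=(1-\mu z)\,\alpha w+(\mu z)\,\beta w .
$$
We claim that {\it $\Phi(z^*,w^*)\ne0$ and the ratio $(\psi w-\psi z)/\Phi(z^*,w^*)$ is not a negative real number.} By symmetry assume that $\mu z\le\mu w$.

Suppose that $\mu z=\mu w=0$. Then $z^*=\alpha z$ and $w^*=\alpha w$ lie in no excursion of $K_+$, so $\Phi(z^*,w^*)=\varphi z^{\prime}-\varphi z^*$ with $z'=w^*$. Moreover $\psi z=\pi\varphi z^*$ and $\psi w=\pi\varphi w^*$, where $\pi(x+iy)=\min(x,a)+iy$. The claim follows from Proposition~\ref{pr-easy}.c. The case $\mu z=\mu w=1$ is the same, with $\beta$ and $\max(x,b)$.

Suppose that $\mu z<\mu w$. Then $\re(\psi w-\psi z)>0$, so it suffices to show that $\re\Phi(z^*,w^*)>0$. There are three cases.

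1) $\mu z=0$ and $\mu w=1$. Then $z^*=\beta z\in K_-$ and $w^*=\alpha w\in K_+$, and Step~1 applies.

2) $\mu z=0$ and $0<\mu w<1$. Then $w^*=r_J$ for some $J$, so $\re\Phi(z^*,w^*)=b-\xi z^*$. The point $z^*$ lies in $K_-$, or else it lies in a passage $J'$ and differs from $r_{J'}$. Hence $\xi z^*<b$.

3) $0<\mu z<1$ and $\mu w=1$. Then $z^*=l_J$ for some $J$, and in the same way $\re\Phi(z^*,w^*)=\xi w^*-a>0$.

\smallskip
{\it Step 3: a logarithm on $V$.} Since $\Phi$ vanishes on the diagonal, $z^*\ne w^*$. On $V$ we have
$$
Q_\psi(z,w)=\frac{\psi w-\psi z}{\Phi(z^*,w^*)}\cdot\frac{\Phi(z^*,w^*)}{w^*-z^*}\cdot\frac{w^*-z^*}{w-z}.
$$
The first two factors have logarithms by Steps~2 and~1. For the third, move $z$ to $z^*$ and $w$ to $w^*$ linearly. Before the last moment, an interior point of a passage stays in the interior of that passage, and all other points are fixed. If $z<w$ lie in one passage, then $z^*\le w^*$, because $\alpha,\beta,\mu$ are nondecreasing there and $\beta\le\alpha$. So the two moving points never meet. Hence the third factor is homotopic to $1$ and has a logarithm.

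\smallskip
{\it Step 4: the remaining squares.} It remains to extend the logarithm from $\partial P\cap U_\psi$ to $P\cap U_\psi$ for each square $P=J^0\times J'^{\,0}$, where $J,J'$ are passages, possibly equal. Put $d_l=\eta l_{J'}-\eta l_J$ and $d_r=\eta r_{J'}-\eta r_J$.

We claim that $d_ld_r\ge0$. Suppose not. Then $J$ and $J'$ are disjoint, so $\wind\partial(J\times J')=0$. The function $\varphi y-\varphi x$ equals $id_l$ at the corner $(l_J,l_{J'})$ and $id_r$ at the corner $(r_J,r_{J'})$. Its real part is positive on one of the two open boundary arcs between these corners and negative on the other. So its winding number is $\pm1$, contrary to \eqref{eq-wind}.

On $P$ the function $\psi w-\psi z$ can vanish only on the diagonal $\mu z=\mu w$, where it equals $i\bigl((1-\mu z)d_r+(\mu z)d_l\bigr)$. Since $d_ld_r\ge0$, its zero set is empty, one corner, or the whole diagonal. In each case every component of $P\cap U_\psi$ is convex and meets $\partial P$ in a connected set. So (E) applies.
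\end{proof}

\begin{proof}[Proof of \ref{lem-PL}]
Let $\varphi=\xi+i\eta$ have property (L), and let $\varepsilon>0$. Choose numbers $x_1<\dots<x_n$ with gaps less than $\varepsilon$ such that $\xi K\subset(x_1,x_n)$. Avoiding countably many values, we may assume that no set $\xi^{-1}x_k$ contains a vertex or a nondegenerate segment.

Surround the $x_k$ by disjoint intervals $[a_k,b_k]$ of length less than $\varepsilon$, containing no values of $\xi$ at vertices. As $[a_k,b_k]$ shrinks to $x_k$, the maximal length of its passages tends to $0$. Otherwise a limit of passages would be a nondegenerate segment in $\xi^{-1}x_k$. So we may assume that $\eta$ varies by less than $\varepsilon$ on every passage.

Apply Proposition~\ref{pr-pull} to these intervals one after another. The $k$-th step changes the map only on $\xi^{-1}(a_k,b_k)$, and the new values have real parts in $[a_k,b_k]$. So the steps do not interfere with each other. We obtain a map $\psi$ with property (L) which is $2\varepsilon$-close to $\varphi$. Its real part takes values in $\bigcup(a_k,b_k)$ only on the middle thirds of the passages, where it is linear.

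Let $\rho$ be a nondecreasing PL function equal to $x_k$ on each $[b_k,a_{k+1}]$ and constant near $\pm\infty$, with $\rho(\R)=[x_1,x_n]$. By Proposition~\ref{pr-easy}, the map $\varphi_1=\rho(\re\psi)+i\im\psi$ has property (L). It is $4\varepsilon$-close to $\varphi$. Its real part is PL on the middle thirds and constant on each component of their complement, so $\re\varphi_1$ is PL.

The formula for $\im\psi$ shows that this procedure keeps the imaginary part PL if it was PL before. Apply the procedure once more, to $i\varphi_1$, and divide the result by $i$. We get a PL map with property (L) which is $8\varepsilon$-close to $\varphi$.
\end{proof}

Now we prepare the definition of the derivative. Let $\varphi:K\to G$ be nondegenerate. The {\it type} $T(z)$ of a vertex $z\in K$ is the set of images of the edges at $z$. We call it a type {\it at} $\varphi z$, and we regard types at different vertices of $G$ as different.

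\begin{proposition}[Local Proposition]\label{pr-local}
Let $\varphi$ be a nondegenerate simplicial map with property (L).

a) If three edges at a vertex have distinct images, then $\varphi$ preserves their cyclic order.

b) The edges at a vertex which have a given image are consecutive in the cyclic order.

c) Let $z\ne w$ be vertices with $\varphi z=\varphi w$. Then $|T(z)\cap T(w)|\le2$. Moreover, there are no four distinct edges $e_1,e_2,e_3,e_4$, in this cyclic order, with $e_1,e_3\in T(z)$ and $e_2,e_4\in T(w)$.
\end{proposition}

\begin{proof}[Proof of \ref{pr-local}]
We use two kinds of loops. If arcs $\sigma,\tau$ have a single common point and cross there, then $\wind\partial(\sigma\times\tau)=\pm1$. For a triod with ends $1,2,3$, consider the loop
$$
(1,2)\to(1,3)\to(2,3)\to(2,1)\to(3,1)\to(3,2)\to(1,2),
$$
in which one point moves at a time. It has $\wind=1$ if the ends are in counterclockwise order, and $\wind=-1$ otherwise. Together with \eqref{eq-wind}, this proves a).

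b) Otherwise four edges at the vertex have, in cyclic order, the images $e,f,e,g$ with $f,g\ne e$. If $f\ne g$, this contradicts a). Let $f=g$. Take a short arc $\sigma$ through the vertex along the first and third edges, and a short arc $\tau$ along the other two. The loop $\partial(\sigma\times\tau)$ lies in $U_\varphi$ and has $\wind=\pm1$. Its image lies in $\varphi\sigma\times\varphi\tau$ with a corner removed. This is a contractible set of pairs of distinct points, so the image has $\wind=0$, a contradiction.

c) Otherwise there are disjoint small triods at $z$ and $w$ with the same image, or disjoint short arcs through $z$ and $w$ with crossing images. The corresponding loop in $G$ has $\wind=\pm1$. It lifts to the product of the two disjoint triods or arcs, where every loop has $\wind=0$. This contradicts \eqref{eq-wind}.
\end{proof}

\begin{definition*}[Definition of the derivative, cf.\ \cite{Mi, Sk, Fu}]
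Let $\varphi:K\to G$ be reduced and have property (L). Choose a point $e'$ inside each edge $e$ of $G$. These points cut $G$ into stars, one for each vertex $v$. Enclose the star of $v$ in a closed topological disc $D_v$ whose boundary meets $G$ exactly in the ends of the star. We require distinct discs to meet only at points $e'$. Identify $D_v$ with a round disc in which the star consists of radii.

For a type $T$ at $v$, let $o_T\in D_v$ be the barycentre of the points $e'$, $e\in T$. Let $S_T$ be the union of the segments $o_Te'$. Thus $S_T=\{e'\}$ if $T=\{e\}$.

For distinct types $T,T'$ at $v$, the sets $S_T$ and $S_{T'}$ are disjoint in $\Int D_v$. Indeed, we may assume that $|T|,|T'|\ge2$ and that there is $e\in T'\setminus T$. The points corresponding to $T$ cut $\partial D_v$ into arcs. By Proposition~\ref{pr-local}.c, the closed arc containing $e'$ contains all the points corresponding to $T'$. So $S_{T'}\cap\Int D_v$ lies strictly on one side of the chord of this arc, and $S_T$ has no points on that side.

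Hence $G'=\bigcup S_T$ is a plane graph. Its vertices are the points $e'$ and the points $o_T$ with $|T|\ge3$.

Next, replace each vertex $z\in K$ with $|T(z)|\ge2$ by a star $\Sigma_z$ with centre $z$ and one leg $zz_e$ for each $e\in T(z)$. Attach to $z_e$ the edges at $z$ lying over $e$. If $T(z)=\{e\}$, put $z_e=z$ and $\Sigma_z=\{z\}$. By Proposition~\ref{pr-local}.b this can be done in the plane. We get a plane graph $\bar K$, whose edges outside the stars we call {\it old}. Collapsing the stars gives a map $q:\bar K\to K$ with property (A).

The {\it derivative} $\varphi':\bar K\to G'$ sends each old edge over $e$ to the point $e'$. It sends $\Sigma_z$ homeomorphically onto $S_{T(z)}$, with $z\mapsto o_{T(z)}$ and $z_e\mapsto e'$. It is simplicial if each star with two legs is regarded as one edge.
\end{definition*}

\begin{proof}[Proof of \ref{lem-der}.L]
Call the preimages of the points $e'$ under $\varphi q$ {\it middle points}. There is one on each old edge. They cut $\bar K$ into closed trees $Y_z\supset\Sigma_z$. Both $\varphi q$ and $\varphi'$ map $Y_z$ to $D_{\varphi z}$, and they agree at the middle points. So the linear structures of the discs define a homotopy $\varphi_t=(1-t)\varphi q+t\varphi'$. For $t<1$ it maps all of $Y_z$, except the middle points, to $\Int D_{\varphi z}$.

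A {\it box} is a product $Y_z\times Y_w$ with $\varphi z=\varphi w$; the case $z=w$ is included. Its {\it rim} consists of the pairs in which at least one point is a middle point. Let $W$ be obtained from $U_{\varphi'}$ by deleting the points of each box which are not on its rim.

For $(x,y)\in W$ we have $\varphi_tx\ne\varphi_ty$ for all $t$. This is clear if $t=1$ or if both points are middle points. In the other cases, one of $\varphi_tx,\varphi_ty$ lies in an open disc $\Int D_v$ which does not contain the other. The map $\varphi q$ has property (L) by Proposition~\ref{pr-easy}. So $Q_{\varphi'}$ has a logarithm on $W$.

Distinct boxes meet only along their rims. So it remains to extend this logarithm over the part of $U_{\varphi'}$ lying in one box $Y_z\times Y_w$. Let $v=\varphi z=\varphi w$. We do this in two steps.

\smallskip
1) For an edge $e$ at $v$ put $Y_z^e=Y_z\cap(\varphi')^{-1}e'$, and define $Y_w^e$ likewise. Each of the sets $Y_z^e$, $Y_z\setminus Y_z^e$, $Y_w^e$, $Y_w\setminus Y_w^e$ is either empty, or is contractible and contains a middle point. Consider the sets
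$$
P_e=Y_z^e\times(Y_w\setminus Y_w^e),\qquad P^f=(Y_z\setminus Y_z^f)\times Y_w^f ,
$$
which are closed in $U_{\varphi'}$. Each nonempty one is a product $A_1\times A_2$ of contractible sets. It meets the rim in $(M_1\times A_2)\cup(A_1\times M_2)$, where $M_k\ne\emptyset$ is the set of middle points of $A_k$. This intersection is connected. So by (E) the logarithm extends over each $P_e$ and each $P^f$.

The sets $P_e$ are pairwise disjoint, and so are the sets $P^f$. A nonempty intersection $P_e\cap P^f$ equals $Y_z^e\times Y_w^f$, which is connected and meets the rim. Hence the extensions agree. The logarithm is now defined wherever $\varphi'x$ or $\varphi'y$ lies on $\partial D_v$. This finishes the box if $T(z)$ or $T(w)$ has only one element.

\smallskip
2) Let $T=T(z)$ and $T'=T(w)$ have at least two elements each. The map $\varphi'\times\varphi'$ identifies the remaining set $(\Sigma_z\times\Sigma_w)\cap U_{\varphi'}$ with
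$$
P=\{(x,y)\in S_T\times S_{T'}:x\ne y\}.
$$
The logarithm is already given on the subset $B\subset P$ where $x$ or $y$ lies on $\partial D_v$.

Suppose that $T=T'$. Apply to $x$ and $y$ a common growing homothety with centre $o_T$, until one of them reaches $\partial D_v$. This is a deformation retraction of $P$ onto $B$. So (E) applies.

Suppose that $T\ne T'$. Then $S_T$ and $S_{T'}$ meet only on $\partial D_v$, so shrinking each star to its centre contracts $P$. The set $B$ is the union of the connected sets $\{e'\}\times(S_{T'}\setminus e')$, $e\in T$, and $(S_T\setminus f')\times\{f'\}$, $f\in T'$. A set of the first family meets a set of the second whenever $e\ne f$. By symmetry assume that there is $e_0\in T\setminus T'$. The set corresponding to $e_0$ meets every set of the second family. Every set of the first family meets some set of the second, because $|T'|\ge2$. So $B$ is connected, and (E) applies again.
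\end{proof}

For Lemma~\ref{lem-der}.A we need a combinatorial form of property (A).

\begin{definition*}[Definition of a normal embedding, cf.\ \cite{Mi, Sk}]
Let $\varphi:K\to G$ be simplicial, and let $N$ be a regular neighbourhood of $G$. {\it Gates} are disjoint proper arcs $g_e\subset N$, one for each edge $e$ of $G$, forming a family isotopic in $N$ to the standard cross-sections of the edges. They cut $N$ into discs $N_v$, one for each vertex $v$. An embedding $K\to\Int N$ is {\it normal for} $\varphi$ if
\begin{enumerate}
\item each vertex $z$ goes to $\Int N_{\varphi z}$, and the degenerate edges miss the gates;
\item each edge over $e$ meets the gates in exactly one point, where it crosses $g_e$.
\end{enumerate}
\end{definition*}

\begin{proposition}\label{pr-normal}
For any choice of $N$ and of the gates, a simplicial map $\varphi$ has property (A) if and only if $h|_K$ is normal for some $h\in\cH$.
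\end{proposition}

\begin{proof}[Proof of \ref{pr-normal}]
All choices are equivalent under $\cH$, so take the standard gates. Let $h|_K$ be normal. After an isotopy, the edges cross a strip around each gate $g_e$ as parallel arcs. Stretch this strip along $e$, make it thin, and shrink the rest of each $N_v$ into a small neighbourhood of $v$. Then reparametrize the edges of $K$. All these operations are realized by elements of $\cH$, and the result is as close to $\varphi$ as we wish.

Conversely, take a PL map $h\in\cH$ close to $\varphi$ on $K$ and in general position with respect to the gates. Only the edges over $e$ meet $g_e$. On each of them, all the intersection points lie on a subarc contained in a strip around $g_e$ which contains no vertex of $hK$. If some edge meets $g_e$ more than once, then this strip contains a disc bounded by an arc of an edge and an arc of $g_e$. An innermost such disc has no points of $hK$ in its interior, and pushing it across $g_e$ removes two intersection points. Repeating this, we get a normal embedding.
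\end{proof}

\begin{proof}[Proof of \ref{lem-der}.A]
Subdivide $G$ by the points $e'$. Let $s:G'\to G$ fix these points and, for each type $T$ at $v$ with $|T|\ge2$, map the segments $o_Te'$ onto the radii $ve'$. Let $N$ be a regular neighbourhood of $\bigcup D_v$; it is also one of $G$. Place two gates close to each point $e'$, one on each side. Then the inclusion $G'\subset N$ is normal for $s$. So $s$, and hence $s\varphi'$, has property (A). Take a PL map $h\in\cH$ such that $h|_{\bar K}$ is normal for $s\varphi'$.

Fix an edge $e=uv$ of the unsubdivided graph $G$. Let $\Delta=N_{e'}$, and let $g_u,g_v\subset\partial\Delta$ be the gates facing $u$ and $v$. The set $h\bar K\cap\Delta$ consists of the images of the old edges over $e$ and of end pieces of the legs $zz_e$. The middle points cut it into two forests
$$
X_u=\Delta\cap\bigcup_{\varphi z=u}hY_z,\qquad X_v=\Delta\cap\bigcup_{\varphi z=v}hY_z .
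$$
Each tree of $X_u$ meets $\partial\Delta$ in at most one point, which lies on $g_u$. The same holds for $X_v$ and $g_v$. In particular, $\Int\Delta\setminus X_v$ is connected.

Thicken $g_u\cup X_u$ to a union $R$ of disjoint discs in $\Delta$ which meets $X_v$ only at the middle points, these lying on $\partial R$. One disc is a neighbourhood of $g_u$ in $\Delta$, and the others lie in $\Int\Delta$. If $R$ is disconnected, then some arc in $\Int\Delta\setminus X_v$ joins two different discs and otherwise misses $R$. Add to $R$ a thin band along this arc. Repeat until $R$ is a single disc. Its frontier in $\Delta$ is then an arc $g_e$ which separates $g_u$ from $g_v$ and crosses $h\bar K$ exactly at the middle points.

The arcs $g_e$ are gates for the unsubdivided graph $G$, and with these gates $h|_{\bar K}$ is normal for $\varphi q$. So $\varphi q$ has property (A).

Finally, at each vertex $z\in K$ with $|T(z)|\ge2$, glue together initial pieces of the edges having the same image, by squeezing the sectors between them. This gives a map $j:K\to\bar K$ with property (A). Taking the pieces short, we can make $qj$ arbitrarily close to the identity. So $\varphi$ is a uniform limit of maps $\varphi qj$ with property (A).
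\end{proof}

\begin{proof}[Proof of \ref{lem-stop}]
Let $m_e$ be the number of edges over $e$, and $m_T$ the number of vertices of type $T$. By Proposition~\ref{pr-local}.c we have $m_T=1$ for $|T|\ge3$. So
$$
c(\varphi)=\sum_e(m_e-1),\qquad c(\varphi')=\sum_{|T|=2}(m_T-1).
$$
For an edge $e$ and its end $v$ we have $m_e-1\ge\sum(m_T-1)$, where the sum is over the types at $v$ containing $e$. Equality holds only if there is exactly one such type and each vertex of this type has exactly one edge over $e$. Summing over all pairs $(e,v)$, we get
$$
2c(\varphi)\ge\sum_T|T|\,(m_T-1)\ge2c(\varphi').
$$

Suppose that $c(\varphi')=c(\varphi)$. Then equality holds for every pair $(e,v)$, and $m_T=1$ whenever $|T|\ne2$. So the old edges of $\bar K$ are pairwise disjoint. Contracting them as in Proposition~\ref{pr-contr}.C, we get a nondegenerate map $\chi:K_0\to G'$ with property (L). It suffices to prove (A) for $\chi$.

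By the conditions for equality, $\chi$ maps the edges at each vertex bijectively onto the edges at its image. So $\chi$ is a covering. A vertex of $G'$ of degree other than $2$ is either a point $o_T$ with $|T|\ge3$, or a point $e'$ such that $\{e\}$ is a type. In both cases it has one preimage. Hence $\chi$ is injective over every component of $G'$ which is not a circle.

Let $S$ be a component of $G'$ which is a circle. Orient all circles counterclockwise. Two distinct points running $d$ times around a simple closed curve form a loop with $\wind=d$. Let two nearby points run once around a component of $\chi^{-1}S$. By \eqref{eq-wind}, this component covers $S$ with degree $1$.

Let $C_1,C_2$ be two such components. Let $z$ run once around $C_1$ and $w$ once around $C_2$, with $\chi z\ne\chi w$. By \eqref{eq-wind} this loop has $\wind=1$, so $C_1$ and $C_2$ do not bound disjoint discs. Thus they are nested. They have different winding numbers about any point of $K_0$ between them. So by \eqref{eq-wind} such a point is mapped to $S$.

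Therefore $\chi^{-1}S$ is a family of nested circles with no other points of $K_0$ between them. Push them all onto one of them, compatibly with $\chi$, and do this for each $S$. We get a retraction $p:K_0\to K_1$ with property (A) such that $\chi=\chi p$ and $\chi|_{K_1}$ is an embedding.

This embedding preserves the cyclic orders at vertices by Proposition~\ref{pr-local}.a. So the faces of each component correspond to the faces of its image. By \eqref{eq-wind} it also preserves the orientation of each simple cycle, and the winding number of the cycle about each point of $K_1$ off the cycle. Distinct faces are separated by simple cycles. So the unbounded faces of the components correspond, and so do the faces containing other components. Hence $\chi|_{K_1}$ extends to an element of $\cH$, and $\chi$ has property (A).
\end{proof}

\section{The deleted product and link maps}

\begin{proof}[Proof of \ref{cor}.D]
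The deleted product of $S^1$ is an open annulus with core $(z,-z)$. So the maps of degree $\pm1$ are those homotopic to $(w-z)/|w-z|$ or to its conjugate. Two maps to $S^1$ are homotopic if and only if their ratio has a logarithm. So the condition of the corollary says exactly that $\varphi$ or its conjugate has property (L). Apply Theorem~\ref{th-curves}.S.
\end{proof}

By Theorem~\ref{th-curves}.I, a path which is not approximable by embeddings always has a loop in $U_\varphi$ along which the chord makes a nonzero number of turns. Example~\ref{ex-link} shows, in particular, that the two ends of the chord cannot always be confined to disjoint arcs.

\begin{proof}[Proof of \ref{ex-link}]
Let $\Pi:\R^2\to\C$ be the projection onto the cylinder $(\R/4\Z)\times\R$, followed by a PL embedding of the cylinder in the plane. Let $\gamma:I\to\R^2$ run at constant speed along the broken line
$$
(2,1),\quad(2,0),\quad(0,0),\quad(9,0),\quad(7,0),\quad(7,1).
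$$
Put $\varphi=\Pi\gamma$. Note that $\gamma(1-t)$ is the mirror image of $\gamma(t)$ in the line $x=4.5$, and that $\gamma(1/2)=(4.5,0)$.

\smallskip
{\it The path $\varphi$ is not approximable by embeddings.} Consider the vector $\gamma(t)-\gamma(s)-(4,0)$ on the boundary of the triangle $0\le s\le t\le1$. On the side $s=t$ it equals $(-4,0)$. Along the side $s=0$ it goes from $(-4,0)$ to $(1,0)$ through the open lower half-plane. Along the side $t=1$ it returns through the open upper half-plane. So it winds once around the origin.

Any path close to $\varphi$ has the form $\Pi f$ with $f$ close to $\gamma$, and the corresponding vector for $f$ also winds once. Hence $f(t)-f(s)=(4,0)$ for some $s<t$. So $\Pi f$ is not injective.

\smallskip
{\it Disjoint subpaths can be moved apart.} For small $\varepsilon>0$, let $\gamma_\varepsilon$ run along the broken line
$$
(2,1),\quad(2,2\varepsilon),\quad(0,0),\quad(9,-9\varepsilon),\quad(8.5,-3.5\varepsilon),\quad(7,-2\varepsilon),\quad(7,1).
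$$
Parametrize it so that it has the same abscissa as $\gamma$ and tends to $\gamma$ as $\varepsilon\to0$. A double point of $\Pi\gamma_\varepsilon$ comes from two points with equal ordinates and with abscissas congruent modulo~$4$.

The first two segments have positive ordinates and the next three have negative ordinates, apart from the common vertex $(0,0)$. The last segment has abscissa $7$ and ordinates at least $-2\varepsilon$. The only other points with abscissa congruent to $7$ are $(3,-3\varepsilon)$ and $(7,-7\varepsilon)$, which lie lower. So a double point can only come from the third segment together with the fourth or the fifth.

The third segment lies on the line $y=-\varepsilon x$. The fourth and fifth form the graph of $y=\varepsilon(u(x)-x)$, where $u(x)=\min(90-10x,5)$ and $7\le x\le9$. Their projections can meet only where $u(x)\in4\Z$. The value $u=0$ gives the common vertex, and $u=4$ gives $x=8.6$. So the only double point comes from $(4.6,-4.6\varepsilon)$ and $(8.6,-4.6\varepsilon)$. Both are passed after the time $1/2$.

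By the symmetry of $\gamma$, there are also approximations of $\varphi$ with a single double point, both of whose preimages are less than $1/2$. Of any two disjoint arcs in $I$, one lies in $[0,1/2]$ or one lies in $[1/2,1]$. In the first case $\Pi\gamma_\varepsilon$ maps the two arcs to disjoint sets. In the second case the symmetric approximation does.
\end{proof}

\section{Variations}

The case of graphs gives Theorem~\ref{th-main} for all compact polyhedra. For instance, a continuous map of a closed disc to $\C$ is a uniform limit of orientation-preserving embeddings if and only if it has property~(L).

\begin{proof}[Proof of \ref{th-main} for polyhedra]
Necessity of (L) is Proposition~\ref{pr-easy}.a. Let $\varphi$ have property (L). Triangulate $X$ so that the image of each simplex has diameter less than $\varepsilon$. By \S2, some $h\in\cH$ is $\varepsilon$-close to $\varphi$ on the $1$-skeleton. Let $x$ lie in a triangle $\sigma$. Then $h(\partial\sigma)$ lies in the round disc of radius $2\varepsilon$ about $\varphi x$. Hence so does the disc $h\sigma$ bounded by this curve. So $h$ is $2\varepsilon$-close to $\varphi$ on $X$.
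\end{proof}

\begin{proof}[Proof of \ref{cor}.K]
The condition says that $\varphi f^{-1}:fK\to\C$ has property (L). By Theorem~\ref{th-main}, this means that $\varphi$ is a uniform limit of embeddings $hf$ with $h\in\cH$. The embeddings of $K$ in the plane fall into finitely many classes under $\cH$, by the classification recalled in \S2. So any sequence of embeddings converging to $\varphi$ has a subsequence of this form.
\end{proof}

Our results concern the plane only, and they do not improve the running times known for PL maps. They are also qualitative, since the width of the strips in Lemma~\ref{lem-PL} depends on the map. So they do not answer the question of Edelsbrunner and A.~Skopenkov \cite[\S3.5]{ASk}. That question asks whether the distance from a polygonal path to the set of embeddings is at most a constant times the scale at which the deleted product obstruction vanishes.

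\end{document}
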